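\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}
\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corollary}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Definition}[Th]{Definition}
\newtheorem{Example}[Th]{Example}

\begin{document}
\title{On the $\mu$-invariants in isogeny classes of simple abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

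\begin{abstract}
Greenberg conjectured that every isogeny class of $p$-ordinary elliptic curves over $\Q$ contains a curve whose cyclotomic $\mu$-invariant is zero. We show that the corresponding statement is false for Jacobians of genus three. There are infinitely many such Jacobians, with endomorphism ring $\Z$ and good ordinary reduction at $2$, for which the Selmer group is cotorsion and the least $\mu$-invariant in the isogeny class is exactly $1$. For every odd $p$, we construct geometrically simple abelian varieties over $\Q$ for which this least value is arbitrarily large, and possibly infinite.
\end{abstract}
\maketitle

\section{Introduction}
The $\mu$-invariant governs the leading term in the growth of Selmer groups along a $\Z_p$-extension. Let $A$ be an abelian variety over $\Q$ with ordinary reduction at $p$, and let $X(A)$ be the Pontryagin dual of its $p$-primary Selmer group over the cyclotomic $\Z_p$-extension $\Q_\infty$. This is a finitely generated module over the Iwasawa algebra $\Lambda$. Write $\mu(A)$ for the length of its localization at $p\Lambda$. Thus $\mu(A)$ is the usual $\mu$-invariant if $X(A)$ is torsion, as Mazur conjectured it to be, and is infinite otherwise. Mazur \cite{mazur} found elliptic curves with $\mu>0$. Greenberg conjectured that for elliptic curves over $\Q$, one can always reach $\mu=0$ by an isogeny \cite[Conjecture 1.11]{greenberg99}.

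Cases of this conjecture were proved by Greenberg and Vatsal \cite{gv} and by Trifkovi\'c \cite{trifkovic}. Among recent preprints, Geng and Zhai \cite{gz} prove it for each curve at all large primes, and Lin and Yin \cite{ly1,ly2} treat residually reducible curves, including the prime $2$. The change of $\mu$ under an isogeny was computed by Schneider \cite{schneider} and Perrin-Riou \cite{pr}. It depends only on how the kernel lies with respect to the ordinary filtration and complex conjugation. The same data give lower bounds for $\mu$ in terms of finite Galois submodules, see \cite{drinen1} and \cite{rs}. Greenberg's conjecture says that the best such bound is sharp.

We consider whether this holds for abelian varieties over $\Q$. Drinen \cite{drinen1,drinen2} showed that it fails for elliptic curves over general number fields. This does not decide the question over $\Q$, because a Weil restriction has isogenies that do not come from the curve. Our main result gives a negative answer in dimension three.

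\begin{Th}\label{main}
Let $p=2$. There are infinitely many hyperelliptic curves of genus $3$ over $\Q$, with Jacobians $J$ pairwise non-isogenous over $\bar\Q$, such that:
\begin{enumerate}
\item $J$ has good ordinary reduction at $2$ and $\op{End}_{\bar\Q}J=\Z$,
\item $X(J)$ is a torsion $\Lambda$-module and $\mu(J)=1$,
\item $\mu(B)\geq 1$ for every abelian variety $B$ isogenous to $J$ over $\Q$.
\end{enumerate}
\end{Th}

The curves are $y^2=af(x)$, where $f$ is the minimal polynomial of a suitable generator of a real triquadratic field. There are geometrically simple examples at the other primes as well.

\begin{Th}\label{oddmain}
Let $p$ be odd and $N\geq1$. There is an abelian variety $A$ over $\Q$, with semistable ordinary reduction at $p$ and $\op{End}_{\bar\Q}A=\Z$, such that $\mu(B)\geq N$ for every $B$ isogenous to $A$ over $\Q$.
\end{Th}

Theorem \ref{oddmain} is weaker than Theorem \ref{main} in two respects: the reduction is only semistable, and we do not prove that $X(A)$ is torsion. Neither theorem bears on Greenberg's conjecture for elliptic curves.

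In both cases a residual Selmer group is the kernel of an alternating $3\times3$ matrix over $\F_p((T))$. Such a matrix is singular whatever its entries are, but its kernel need not be defined over $\F_p$. Thus no Galois submodule has to account for it. This is the familiar example of a space of matrices whose commutative and non-commutative ranks differ \cite{fr}. To bound $\mu(J)$ from above, we evaluate a pairing of Cassels--Tate type (cf.\ \cite{flach}) as a sum of local terms. We then choose the curve so that one bad prime contributes a pole of higher order than all the others.

There are seven sections. The isogeny formula is proved in section \ref{s2}, in a form that covers $p=2$. The residual representation is introduced in section \ref{s3} and realized on Jacobians in section \ref{s4}. Theorems \ref{main} and \ref{oddmain} are proved in sections \ref{s5} and \ref{s6}. Section \ref{s7} contains examples.

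\section{Preliminaries}\label{s2}
Fix embeddings of $\bar\Q$ into $\bar\Q_p$ and $\mathbb C$, and let $c$ be complex conjugation. Let $S$ be a finite set of places containing $p$, $\infty$ and the primes at which the modules under discussion ramify. Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S$. Identify $\Lambda$ with $\Z_p[[T]]$, and write $[g]\in\Lambda^\times$ for the image of $g\in G_\Q$ in $\Gamma=\op{Gal}(\Q_\infty/\Q)$. The $p$-adic completion $\cO$ of $\Lambda[1/T]$ is a discrete valuation ring with residue field $k=\F_p((T))$. We write $\len$ for length over $\Z_p$ or over $\cO$, so that $\mu(A)=\len (X(A)\otimes_\Lambda\cO)$.

For a finite $p$-primary Galois module $W$, set
\[W_\Lambda=W\otimes_{\Z_p}\Lambda,\qquad \bW=W_\Lambda[1/T],\]
with $g$ acting as $g\otimes[g]$. For $W=\F_p$ we write $k$ in place of $\bW$. The notation extends to cofinitely generated modules by direct limits. The cohomology of $\bW$ is that of $W_\Lambda$ with $T$ inverted.

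No prime splits completely in $\Q_\infty$, so $\bW$ has no invariants under $G_S$ or under the decomposition group of a prime. Local duality, the Poitou--Tate sequence and the Euler characteristic formulas then give the following standard facts (see \cite[\S3]{greenberg89} and \cite[Chapters VII, VIII]{nsw}).
\begin{enumerate}
\item[(a)] For a prime $v\neq p$, we have $H^i(\Q_v,\bW)=0$ for all $i$.
\item[(b)] $H^i(\Q_p,\bW)=0$ for $i\neq1$, and $\len H^1(\Q_p,\bW)=\len W$.
\item[(c)] The map $H^2(G_S,\bW)\to H^2(\R,\bW)$ is surjective, and
\[\len H^1(G_S,\bW)-\len H^2(G_S,\bW)=\len W-\len H^0(\R,W).\]
\end{enumerate}

We say that $A$ has \emph{semistable ordinary} reduction at $p$ if the identity component of its special fibre is an extension of an ordinary abelian variety by a torus. This is assumed throughout. Put $D=A[p^\infty]$, and let $D^+\subset D$ be the torsion of the formal group at $p$. It is divisible of corank $\dim A$, and $D/D^+$ is unramified. Define
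\[\cS(A)=\ker\left(H^1(G_S,\bD)\to H^1(\Q_p,\bD/\bD^+)\oplus H^1(\R,\bD)\right).\]

\begin{Lemma}
We have $\len\cS(A)=\mu(A)$.
\end{Lemma}
\begin{proof}
On cofinitely generated $\Lambda$-modules, the functor
\[M\mapsto\op{Hom}_\Lambda(M^\vee,\cO[1/p]/\cO)\simeq\varinjlim_m\varprojlim_{\times T}M[p^m]\]
is exact, and its value has length $\len(M^\vee\otimes\cO)$. For finite $W$, the module $\bW/W_\Lambda$ is coinduced from $\Q_\infty$, and $\bW=\varprojlim_{\times T}\bW/W_\Lambda$. By Shapiro's lemma, the functor therefore carries the global and semilocal cohomology of $D$ over $\Q_\infty$ to the cohomology of $\bD$. By Coates and Greenberg \cite[\S4]{cg}, the Kummer image at the prime of $\Q_\infty$ above $p$ is the image of $H^1$ of $D^+$. At the other places it is zero. By (a), the Selmer group is thus carried to $\cS(A)$.
\end{proof}

The \emph{index} of a homomorphism is the length of its kernel minus the length of its cokernel, when both are finite. For an isogeny $\phi:A\to B$ with kernel $W$ on $D_A$, set
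\[\delta(\phi)=\len(W\cap D_A^+)-\op{index}\left(H^0(\R,D_A)\to H^0(\R,D_B)\right).\]
This is additive under composition and vanishes for multiplication by an integer. The next result is the formula of Schneider and Perrin-Riou. We include a proof because the real place matters when $p=2$.

\begin{Proposition}\label{isog}
We have $\mu(B)=\mu(A)-\delta(\phi)$.
\end{Proposition}
\begin{proof}
Put $W^+=W\cap D_A^+$. Let $C(W)$ be the mapping fibre of the map of cochain complexes
\[C^\bullet(G_S,\bW)\to C^\bullet(\Q_p,\bW/\bW^+)\oplus C^\bullet(\R,\bW),\]
and define $C(D_A)$ and $C(D_B)$ in the same way. The three complexes form a short exact sequence, and each has $H^0=0$. The groups $H^1(\R,\bW)$ and $H^2(\R,\bW)$ have equal length, so (b) and (c) give
\[\len H^1(C(W))-\len H^2(C(W))=\len W^+.\]
Hence $H^1(C(D_A))\to H^1(C(D_B))$ has index at least $\len W^+$. For $A$, and likewise for $B$, there is an exact sequence
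\[0\to H^0(\R,\bD_A)\to H^1(C(D_A))\to\cS(A)\to0.\]
So $\cS(A)\to\cS(B)$ has index at least $\delta(\phi)$, and $\mu(B)\leq\mu(A)-\delta(\phi)$. Applying this to an isogeny $\psi$ with $\psi\phi\in\Z$ gives the opposite inequality.
\end{proof}

\begin{Definition}
A \emph{filtered module} is a finite $p$-primary $G_S$-module $E$ with a $G_{\Q_p}$-submodule $E^+$ and a subgroup $E^\odd$, such that $c=-1$ on $E^\odd$ and $c=1$ on $E/E^\odd$. Its Selmer group is
\[\cS(E)=\ker\left(H^1(G_S,\bE)\to H^1(\Q_p,\bE/\bE^+)\oplus H^1(\R,\bE/\bE^\odd)\right).\]
For a $G_S$-submodule $W\subset E$, set
\[\delta(W)=\len(W\cap E^+)+\len(W\cap E^\odd)-\len W.\]
We call $E$ \emph{minimal} if $\delta(W)\leq0$ for every $W$.
\end{Definition}

Suppose that $p$ is odd, or that $c$ acts trivially on $A[2]$. Then $(1\pm c)/2$ are idempotents on the Tate module, and $D=D^\ev\oplus D^\odd$ with divisible summands. Each $A[p^j]$ becomes a filtered module. Since $H^1(\R,\bD^\odd)=0$ and $H^1(\R,\bD^\ev[p^j])$ injects into $H^1(\R,\bD^\ev)$, we have
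\begin{equation}\label{residual}\cS(A)[p^j]=\cS(A[p^j]).\end{equation}

\begin{Corollary}\label{minimal}
Suppose that $p$ is odd or that $c$ acts trivially on $A[2]$. If $A[p]$ is minimal, then $\mu(B)\geq\mu(A)$ for every $B$ isogenous to $A$.
\end{Corollary}
\begin{proof}
Let $\phi:A\to B$ have kernel $W$ on $D$. We first check that $\delta(\phi)=\delta(W)$. This is clear for odd $p$. For $p=2$, let $W_0$ be the projection of $W$ to $D^\ev$. The index at the real place is
\[\len H^0(\R,W)-\len H^1(\R,W)+\len\op{im}\left(H^1(\R,W)\to H^1(\R,D)\right).\]
The first two terms give $\len (1+c)W=\len 2W_0$. The image in $H^1(\R,D)=D^\ev[2]$ is $W_0[2]$. So the index is $\len W_0=\len W-\len(W\cap D^\odd)$, as required.

Now put $W^{(i)}=p^iW\cap A[p]$ for $i\geq0$. Then $\len W=\sum_i\len W^{(i)}$, and $\len(W\cap D')\leq\sum_i\len(W^{(i)}\cap D')$ for any subgroup $D'$ of $D$. Thus $\delta(W)\leq\sum_i\delta(W^{(i)})\leq0$, and Proposition \ref{isog} applies.
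\end{proof}

\section{A residual representation with positive $\mu$-invariant}\label{s3}
Let $\Delta=\F_p^3$. Let $P_1$ be the space of linear forms and $P_2$ the space of alternating bilinear forms on $\Delta$. Both have dimension $3$. Let $\omega$ be the mod-$p$ cyclotomic character. Choose a cocycle $b:G_\Q\to\Delta(\omega^{-1})$ which vanishes on $G_{\Q_p}$ and maps $G_{\Q(\mu_p)}$ onto $\Delta$. If $p=2$, we also require $b(c)=0$.

For odd $p$, such a cocycle exists because $H^1(\Q,\F_p(\omega^{-1}))$ is infinite and $H^1(\Q_p,\F_p(\omega^{-1}))$ is finite. For $p=2$, it is an isomorphism $\op{Gal}(L/\Q)\simeq\Delta$, where $L$ is a real triquadratic field in which $2$ splits completely.

Let $U=P_1\oplus P_2$, with the Galois action
\[g(\lambda,q)=\left(\lambda+\omega(g)\,q(b(g),\cdot),\ \omega(g)q\right).\]
Set $U^+=P_2$. Let $U^\odd$ be the $(-1)$-eigenspace of $c$ if $p$ is odd, and $P_2$ if $p=2$.

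\begin{Lemma}\label{Umin}
The filtered module $U$ is minimal.
\end{Lemma}
\begin{proof}
Let $W$ be a submodule, with image $\bar W$ in $P_2$. Both $U^+$ and $U^\odd$ meet $P_1$ trivially, so $\delta(W)\leq\dim\bar W-\dim(W\cap P_1)$. The space $W\cap P_1$ contains $q(t,\cdot)$ for all $q\in\bar W$ and $t\in\Delta$. For $q\neq0$ these forms fill the annihilator of the radical of $q$, which is a plane. Independent forms $q$ have distinct radicals. So $\dim(W\cap P_1)\geq2$ if $\dim\bar W=1$, and $W\supset P_1$ if $\dim\bar W\geq2$.
\end{proof}

\begin{Lemma}\label{trivial}
The maps $H^i(G_S,k)\to H^i(\R,k)$ are isomorphisms for $i=1,2$.
\end{Lemma}
\begin{proof}
By (a), a class in the kernel for $i=1$ restricts to a homomorphism on $G_{\Q_\infty}$ which is unramified outside $p$ and split at infinity. The maximal totally real pro-$p$ extension of $\Q$ unramified outside $p$ is $\Q_\infty$, because its Galois group has procyclic abelianization. Since $H^1(\Gamma,k)=0$, the class is zero. The rest follows from (c), as $H^1(\R,k)$ and $H^2(\R,k)$ have the same dimension.
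\end{proof}

Choose a cocycle $\kappa$ with non-zero class in $H^1(G_S,k(\omega))$. It exists by (c) for odd $p$ and by Lemma \ref{trivial} for $p=2$. The class of $b\cup\kappa$ in $H^2(G_S,\Delta\otimes k)$ vanishes at infinity, and hence is zero by Lemma \ref{trivial}. So there is a cochain $x:G_S\to\Delta\otimes k$ with
\begin{equation}\label{xeq}x(gh)=x(g)+[g]x(h)+\omega(g)[g]\kappa(h)\,b(g).\end{equation}
It is a cocycle on any subgroup on which $b$ vanishes. If $p=2$, we add a global cocycle to $x$ so that $x(c)=0$. Identify $H^1(\Q_p,k)$ with $k$ by (b), and let $\theta\in\Delta\otimes k$ be the class of $x$ at $p$.

\begin{Proposition}\label{USel}
We have $\cS(U)\neq0$. If $p=2$ and $\theta\neq0$, then $\dim_k\cS(U)=1$.
\end{Proposition}
\begin{proof}
For $q\in P_2\otimes k$, put $s_q(g)=(q(x(g),\cdot),\kappa(g)q)$. This is a cocycle by \eqref{xeq}, and its class is non-zero if $q\neq0$. It satisfies the condition at infinity. Its image in $H^1(\Q_p,P_1\otimes k)$ is $q(\theta,\cdot)$. So it lies in $\cS(U)$ exactly when $\theta$ is in the radical of $q$. The forms $q$ with this property make up a line if $\theta\neq0$, and all of $P_2\otimes k$ otherwise.

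Let $p=2$. By Lemma \ref{trivial}, every global class is represented by $s_q+\kappa\lambda$ for some $q$ and some $\lambda\in P_1\otimes k$. Since $\kappa(c)\neq0$, the condition at infinity forces $\lambda=0$.
\end{proof}

The same $\kappa$ and $x$ can be used when $S$ is enlarged, so $\theta$ does not change.

\section{Jacobians of genus three}\label{s4}
In this section and the next, $p=2$. The $2$-torsion of the Jacobian of a hyperelliptic curve of genus $3$ is the group of even subsets of its eight branch points, modulo complementation. The Weil pairing $e$ is the parity of the intersection. A partition of the branch points into four pairs spans a maximal isotropic subspace, and any three of the pairs form a basis of it.

\begin{Lemma}\label{local}
There are a positive integer $a$ and distinct $r_1,\dots,r_8\in\Z_2$ with the following property. For all $r_i'\in\Z_2$ close enough to $r_i$, the Jacobian $J$ of $y^2=a\prod(x-r_i')$ has good ordinary reduction, and $J[2]^+$ is spanned by the pairs $\{r'_{2j-1},r'_{2j}\}$.
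\end{Lemma}
\begin{proof}
Let $F(x)=(x+4)(x-1)(x+3)(4x+1)$, and consider over $\Q_2$ the curves
\[C_1:y^2=x(x+4)(4x+1),\qquad C_2:y^2=xF(x).\]
Substitute $y=(x+2)(1+2z)$ and $y=(x+1)(x+2)(1+2z)$ respectively. The equations reduce to
\[z^2+z=x+x^{-2},\qquad z^2+z=x+x^{-2}+(x+1)^{-2},\]
which are ordinary curves of genus $1$ and $2$. So $C_1$ and $C_2$ have good ordinary reduction. The $2$-torsion in the kernel of reduction is spanned by $\{0,-4\}$ for $C_1$, and by $\{1,-3\}$ and $\{-1/4,\infty\}$ for $C_2$.

Put $u=F(0)$ and consider the family
\[y^2=F(x)\,x(x+ut^2)(x+16ut^2).\]
At $t=0$ it has a cusp, with normalization $C_2$. Replacing $(x,y)$ by $(t^2x,t^3y)$ shows that the stable limit is $C_2$ joined at one point to $C_1$. Thus the Jacobians form an abelian scheme near $t=0$, whose fibre at $0$ is the product of the Jacobians of $C_1$ and $C_2$.

In a polarized abelian scheme over a $\Q_2$-variety, good ordinary reduction is an open condition on $\Q_2$-points, and the subgroup $J[2]^+$ is locally constant. Indeed, the Galois module $J[3]$ is locally constant, and nearby fibres give nearby integral points on the moduli scheme with level $3$ structure. So for small $t\neq0$ the Jacobian has good ordinary reduction, and $J[2]^+$ is spanned by three disjoint pairs of branch points. Move the eight branch points into $\Z_2$ by a M\"obius transformation, and take $a$ in the square class of the resulting leading coefficient. The same openness finishes the proof.
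\end{proof}

Partition $\Delta=\F_2^3$ into the pairs
\begin{equation}\label{pairs}\{000,111\},\quad\{100,110\},\quad\{010,011\},\quad\{001,101\},\end{equation}
and call its elements $\sigma_1,\dots,\sigma_8$ in this order. Let $L$ be as in section \ref{s3}, with Galois group identified with $\Delta$.

\begin{Definition}
An integer $\alpha\in O_L$ is \emph{admissible} if $\sigma_1\alpha<\dots<\sigma_8\alpha$ in $\R$, and if the tuple $r_i'=\sigma_i\alpha\in\Z_2$ is close enough to $(r_i)$ for Lemma \ref{local}. We then let $J_\alpha$ be the Jacobian of the curve $y^2=a\prod_i(x-\sigma_i\alpha)$ over $\Q$.
\end{Definition}

Since $2$ and $\infty$ split completely in $L$, there are a residue class modulo a power of $2$ and an open cone in $L\otimes\R$ whose common elements are all admissible.

\begin{Proposition}\label{lower}
If $\alpha$ is admissible, then $J_\alpha$ has good ordinary reduction at $2$, and $J_\alpha[2]\simeq U$ as filtered modules. Hence $\mu(B)\geq\mu(J_\alpha)\geq1$ for every $B$ isogenous to $J_\alpha$.
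\end{Proposition}
\begin{proof}
Identify the branch points with $\Delta$, on which $g$ acts by translation by $b(g)$. The indicator functions of the even subsets are the polynomial functions of degree at most $2$. So $J_\alpha[2]$ is the space of such functions modulo constants. Taking the polar form maps it onto $P_2$ with kernel $P_1$. Translation by $t$ adds $q(t,\cdot)$ to a function with polar form $q$.

The non-zero elements of $P_1$ correspond to sets of four points with sum zero. The pairs \eqref{pairs} have distinct sums, so no union of two of them is such a set. Their span is therefore a complement to $P_1$. This gives an isomorphism $J_\alpha[2]\simeq U$ of Galois modules, under which the span becomes $P_2$. By Lemma \ref{local}, $J_\alpha[2]^+=P_2$.

The polynomial defining the curve is negative on the four intervals $(\sigma_{2j-1}\alpha,\sigma_{2j}\alpha)$. Above each closed interval lies a loop whose orientation is reversed by $c$. Its class modulo $2$ is the pair $\{\sigma_{2j-1},\sigma_{2j}\}$. Thus $J_\alpha[2]^\odd=P_2$ as well. The last assertion follows from Lemma \ref{Umin}, Corollary \ref{minimal}, Proposition \ref{USel} and \eqref{residual}.
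\end{proof}

\section{On the exact value of the $\mu$-invariant}\label{s5}
We now choose $L$ and $\alpha$ so that $\mu(J_\alpha)=1$. Put $\Omega=\F_2[[T]]$, and let $\iota$ be its involution $[g]\mapsto[g]^{-1}$. For an odd prime $v$, write $[v]=[\op{Fr}_v]$ and $w(v)=\op{ord}_T([v]-1)$. Then $w(v)$ is a power of $2$, and $w(v)\geq2^n$ if and only if $v\equiv\pm1\bmod 2^{n+2}$.

Let $W$ be $\F_2$ or $U$, and let $e$ be the product or the Weil pairing respectively. Consider an extension
\[0\to W\to E\to W\to0\]
in which $E$ is a filtered module. Assume that $E^+$ and $E^\odd$ have the same intersection $W'$ with the submodule and the same image $W''$ in the quotient, and that $e(W'',W')=0$.

Let $s:G_S\to W_\Lambda$ be a cocycle. Call it \emph{normalized} if it is a coboundary in $W_\Lambda$ at the odd primes where $W$ ramifies, and a coboundary in $(W/W'')_\Lambda$ at $2$.

\begin{Lemma}\label{recip}
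Suppose that $s$ is normalized and that its class in $H^1(G_S,\bW)$ lifts to $\cS(E)$. Then there are elements $t_v\in k/\Omega$, indexed by the odd primes that ramify in $E$ but not in $W$, such that:
\begin{enumerate}
\item $\sum_vt_v=0$,
\item $t_v$ has a pole of order at most $2w(v)$,
\item if $G_{\Q_v}$ acts trivially on $W$, and a generator of tame inertia acts on $E$ as $1+N_v$ with $N_v\in\op{End}(W)$, then
\[t_v=\frac{e\left(s(\op{Fr}_v)^\iota,\,N_v\,s(\op{Fr}_v)\right)}{[v]-1}.\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose a cocycle $\tilde s$ in $\bE$ which lifts $s$ and has class in $\cS(E)$. Since $s$ is integral, $z=\tilde s\bmod E_\Lambda$ is a cocycle with values in the submodule $\bW/W_\Lambda$. The function $s^\iota$ is a cocycle for the action $g\otimes[g]^{-1}$. So $e$ gives a class $s^\iota\cup z$ in $H^2(\Q,\F_2)\otimes k/\Omega$. Let $t_v$ be its local invariant at a place $v$. These invariants have sum zero.

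Since $c$ acts trivially on $\bE/\bE^\odd$, we have $\tilde s(c)\in\bE^\odd$. Thus at infinity $z$ comes from $W'$ and $s^\iota$ comes from $W''$, and $t_\infty=0$.

At $2$, the image of $\tilde s$ in $\bE/\bE^+$ is the coboundary of some $y$. The image of $y$ in $\bW/\bW''$ is the unique element with coboundary $s$, so it is integral. Hence the reduction of $y$ modulo the lattice lies in the submodule attached to $W/W'$, and $z\bmod W'$ is its coboundary. Again the classes of $z$ and $s^\iota$ come from $W'$ and $W''$, and $t_2=0$. At the odd primes where $W$ ramifies, $t_v=0$ because $s^\iota$ is a coboundary.

Let $v$ be any other prime. By (a), the restriction of $\tilde s$ to $G_{\Q_v}$ is the coboundary of some $\tilde y\in\bE$. Let $y\in\bW$ be its image. If $E$ is unramified at $v$, both classes are unramified and $t_v=0$. This proves (1). As $\op{Fr}_v^2$ acts trivially on $W$, the element $([v]^2-1)y=s(\op{Fr}_v^2)$ is integral. So $T^{2w(v)}$ kills the local classes of $s$ and $s^\iota$, which proves (2).

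In case (3), we have $y=s(\op{Fr}_v)/([v]-1)$, and $z(\tau)=N_vy$ for the generator $\tau$ of tame inertia. Since $s^\iota$ is unramified, $t_v=e(s^\iota(\op{Fr}_v),z(\tau))$.
\end{proof}

We shall twice use the following remark. Let $M=\Q(W,\mu_{2^\infty})$. The group $\op{Gal}(M/\Q)$ is abelian and contains an element acting on $\bW$ as a scalar different from $1$. So its cohomology in $\bW$ vanishes, and a cocycle with non-zero class in $H^1(G_S,\bW)$ is non-zero at some $g_0\in G_M$.

\begin{Proposition}\label{chooseL}
The field $L$ can be chosen so that $\dim_k\cS(U)=1$.
\end{Proposition}
\begin{proof}
Take $\kappa$ unramified outside $\{2,\infty\}$ with values in $\Omega$, and take $g_0\in G_{\Q(\mu_{2^\infty})}$ with $\kappa(g_0)\neq0$. By Chebotarev's theorem, there is a prime $\ell_0\equiv1\bmod8$ with a Frobenius element so close to $g_0$ that
\[2\op{ord}_T\kappa(\op{Fr}_{\ell_0})=2\op{ord}_T\kappa(g_0)<w(\ell_0).\]
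Let $L=\Q(\sqrt{\ell_0},\sqrt{\ell_1},\sqrt{\ell_2})$, where $\ell_1,\ell_2$ are two further primes congruent to $1$ modulo $8$. Let $b_0$ and $x_0$ be the coordinates of $b$ and $x$ that belong to $\sqrt{\ell_0}$.

Let $E=\F_2^2$ with $g(m,n)=(m+b_0(g)n,n)$, and let $E^+=E^\odd$ be the second coordinate axis. Here $W=W''=\F_2$ and $W'=0$, and $\kappa$ is normalized. If $\theta=0$, then $(x_0,\kappa)$ lifts $\kappa$ to $\cS(E)$. Lemma \ref{recip} then says that $[\ell_0]-1$ divides $\kappa(\op{Fr}_{\ell_0})^\iota\kappa(\op{Fr}_{\ell_0})$, contrary to the choice of $\ell_0$. So $\theta\neq0$, and Proposition \ref{USel} applies.
\end{proof}

Fix this $L$, and fix a cocycle $s$ whose class spans $\cS(U)$. After multiplying by a power of $T$, we may assume that $s$ is integral, and normalized for $W''=P_2$. Choose $g_0\in G_{L(\mu_{2^\infty})}$ with $s(g_0)\neq0$. The pairs $\{0,\sigma\}$ with $\sigma\in\Delta\setminus\{0\}$ span $U$. So one of them, say $\nu=\{0,\sigma\}$, satisfies
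\[h:=\op{ord}_Te(s(g_0),\nu)<\infty.\]
Let $K\supset L$ be a finite Galois extension of $\Q$ such that $s\bmod T^{h+1}$ factors through $\op{Gal}(K/\Q)$. All implied constants below may depend on these choices.

Let $n$ be large. In a Galois number field of discriminant $d$, every conjugacy class contains the Frobenius of an unramified prime of size at most $2|d|^{C}$, where $C$ is an absolute constant \cite{lmo}. Apply this to $K(\mu_{2^{n+2}})$. We obtain a prime $\ell$, and a place of $\bar\Q$ above it, such that $\op{Fr}_\ell=g_0$ on that field. Then $\ell$ splits completely in $L$, and
\begin{equation}\label{ell}w(\ell)\geq2^n,\qquad\op{ord}_Te(s(\op{Fr}_\ell),\nu)=h,\qquad\log\ell\ll n2^n.\end{equation}
Let $\mathfrak L$ be the prime of $L$ below the chosen place.

\begin{Proposition}\label{sieve}
For all large $n$, there is an admissible $\alpha$ such that:
\begin{enumerate}
\item $\op{ord}_{\mathfrak L}(\alpha-\sigma\alpha)=1$, and no other two conjugates of $\alpha$ are congruent modulo $\mathfrak L$,
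\item no prime $v\neq\ell$ with $v\equiv\pm1\bmod2^{n+1}$ divides the discriminant of $\alpha$,
\item $\op{End}_{\bar\Q}J_\alpha=\Z$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Put $Y=\ell^3$. Consider the $\alpha$ in the fixed residue class and cone, with all conjugates of absolute value at most $Y$, and with $\alpha-\sigma\alpha\in\mathfrak L$. Their number is $\asymp Y^8/\ell$. We show that each condition fails for $o(Y^8/\ell)$ of them as $n\to\infty$.

The conjugates of $\alpha$ modulo $\mathfrak L^2$ are the coordinates of $\alpha$ in $O_L/\ell^2\simeq(\Z/\ell^2)^8$. So (1) fails for $O(Y^8/\ell^2)$ elements.

Suppose that $v\neq\ell$ divides the discriminant. Then $v$ divides the norm of $\beta=\alpha-\rho\alpha$ for some non-trivial $\rho\in\Delta$. Fix an integer $d_\rho$ with $\sqrt{d_\rho}\in L$ and $\rho\sqrt{d_\rho}=-\sqrt{d_\rho}\neq0$. Then $\beta\sqrt{d_\rho}$ is a non-zero integer of the quartic field $L^\rho$, and it lies in a prime ideal above $v$.

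A non-zero element of an ideal $\mathfrak a$ of $L^\rho$ has a conjugate of size at least $(N\mathfrak a)^{1/4}$. So $\mathfrak a$ has $O(Y^4/N\mathfrak a)$ non-zero elements of size $O(Y)$. It follows that $v\ll Y^4$, and that there are $O(Y^4/v)$ choices for $\beta$. If $\rho=\sigma$, the condition at $\mathfrak L$ lowers this to $O(Y^4/v\ell)$.

Given $\beta$, the element $\alpha$ lies in a coset of $O_{L^\rho}$, which leaves $O(Y^4)$ choices. If $\rho\neq\sigma$, the linear form $\gamma\mapsto\gamma-\sigma\gamma\bmod\mathfrak L$ is non-zero on $O_{L^\rho}$, and only $O(Y^4/\ell)$ choices remain. By the Brun--Titchmarsh inequality and \eqref{ell}, the number of $\alpha$ for which (2) fails is therefore
\[\ll\frac{Y^8}{\ell}\sum_{\substack{v\ll Y^4\\ v\equiv\pm1\ (2^{n+1})}}\frac1v\ll\frac{Y^8}{\ell}\cdot\frac{\log\log Y}{2^n}\ll\frac{Y^8}{\ell}\cdot\frac{n}{2^n}.\]

Over $\bar\Q$, our family is that of all curves $y^2=\prod_{i=1}^8(x-r_i)$. Its $3$-adic monodromy group is open in $\op{Sp}_6(\Z_3)$ by \cite{acampo}. By Hilbert's irreducibility theorem for $\ell$-adic Lie groups \cite[\S10.6]{serre}, the Galois image of $J_\alpha$ contains this group for $\alpha$ outside a thin set. This implies (3). A thin set contains $O(Y^{15/2}\log Y)$ integral points of size $O(Y)$ \cite[\S13.1]{serre}, and this is $o(Y^8/\ell)$.
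\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n$ large, take $\alpha$ as in Proposition \ref{sieve}, and put $J=J_\alpha$. Assertions (1) and (3) follow from Propositions \ref{lower} and \ref{sieve}.

Suppose that $\mu(J)>1$. The $\cO$-module $\cS(J)$ has simple socle $\cS(U)$, so the class of $s$ is divisible by $2$ in it. By \eqref{residual}, the class lifts to $\cS(J[4])$. Apply Lemma \ref{recip} with $E=J[4]$, $W=U$ and $W'=W''=P_2$.

At $\ell$, the curve has a single node. It has thickness $2$, and its vanishing cycle modulo $2$ is $\nu$. The Picard--Lefschetz formula gives $N_\ell=e(\cdot,\nu)\nu$. Hence
\[t_\ell=\frac{e(s(\op{Fr}_\ell),\nu)^\iota\,e(s(\op{Fr}_\ell),\nu)}{[\ell]-1}\]
has a pole of order at least $2^n-2h$, by \eqref{ell}. Every other prime $v$ in the sum divides $a$ or the discriminant of $\alpha$. For large $n$ it satisfies $w(v)\leq2^{n-2}$, so $t_v$ has a pole of order at most $2^{n-1}<2^n-2h$. The $t_v$ cannot then have sum zero. Thus $\mu(J)=1$, and in particular $X(J)$ is torsion.

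Finally, $J$ does not have potentially good reduction at $\ell$, and $\ell\to\infty$ with $n$. So infinitely many $\bar\Q$-isogeny classes occur.
\end{proof}

\section{Simple abelian varieties with large $\mu$-invariant}\label{s6}
Now let $p$ be odd. On every module $E$ below, inertia at $p$ acts by $\omega$ on $E^+$ and trivially on $E/E^+$. So $\delta(W)$ is the multiplicity of $\omega$ in the restriction of $W$ to inertia, minus $\dim H^0(\R,W)$. In particular $\delta$ is additive in exact sequences, and an extension of minimal modules is minimal.

We first realize $U$ inside a Weil restriction, and then pass to a simple variety.

\begin{Lemma}\label{weil}
There is a principally polarized abelian variety $A_0$ over $\Q$ such that $A_0[p]$ is minimal and contains $U^{2N}$. It has good reduction at $p$, and the reduction is a power of an ordinary elliptic curve $\bar E$ with the product polarization.
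\end{Lemma}
\begin{proof}
Identify $\bigwedge^3\Delta^*$ with $\F_p$. The form $((\lambda,q),(\lambda',q'))\mapsto\lambda\wedge q'+\lambda'\wedge q$ is a perfect symmetric pairing $U\times U\to\F_p(\omega)$. It is Galois equivariant, as one sees by contracting the identity $q\wedge q'=0$ with $b(g)$. Tensoring with a symplectic form on $\F_p^{2N}$ makes $V=U^{2N}$ symplectic.

The principally polarized abelian varieties of dimension $6N$, with a symplectic isomorphism of their $p$-torsion to $V$, form a smooth geometrically connected variety over $\Q$. A power of a real elliptic curve gives it a real point. Let $\bar E/\F_p$ have trace of Frobenius $1$. Its canonical lift has $p$-torsion $\mu_p\oplus\Z/p$, so a power of this lift gives a $\Q_p$-point. The $\Q_p$-points with the same polarized reduction form an open set.

We use the theorem of Moret-Bailly in the form of \cite[Proposition 2.1]{hsbt}. It gives a point over a totally real Galois field $F$, in which $p$ splits completely and which is linearly disjoint from $\Q(V)$, lying in this open set at all primes above $p$. Let $A_0$ be the Weil restriction of the corresponding variety. Then $A_0[p]=V\otimes\F_p[\op{Gal}(F/\Q)]$ contains $V$.

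As a $G_F$-module, $A_0[p]$ is a power of $U$. The group $G_F$ contains $G_{\Q_p}$ and $c$, and it has the same image as $G_\Q$ in $\op{GL}(U)$. So $A_0[p]$ is minimal by Lemma \ref{Umin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oddmain}]
Let $r=\dim A_0$, and extend $A_0$ to an abelian scheme over $\Z_{(p)}$. Pull back the Poincar\'e bundle along the graph of the polarization. This gives an ample line bundle $\mathcal L$, whose reduction is the exterior product of the bundles $\cO_{\bar E}(2[0])$.

Fix a multiple $m\geq4$ of $p$. Pull back $r-1$ distinct closed points of degree $m$ under the $x$-coordinate of $\bar E$; they exist when $m$ is large. We get disjoint reduced divisors $D_1,\dots,D_{r-1}$ in $|2m[0]|$. Put
\[\bar H_i=\sum_{j=1}^r\op{pr}_j^*D_i\subset\bar E^r.\]
At a common point of the $\bar H_i$, each $D_i$ contains some coordinate, and different $D_i$ contain different coordinates. So at most one $D_i$ contains two coordinates. Hence $\bigcap_i\bar H_i$ is a nodal curve whose geometric components are copies of $\bar E$.

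The $\bar H_i$ lift to divisors $H_i\in|\mathcal L^m|$. By Bertini's theorem, we may choose the lifts so that $\Sigma=H_1\cap\dots\cap H_{r-2}$ is a smooth surface over $\Q$ and $C=\Sigma\cap H_{r-1}$ is a smooth curve. For every such choice, $\op{Jac}C$ has semistable ordinary reduction at $p$ \cite[\S9.2, \S9.4]{blr}. Let $A$ be the kernel of $\op{Jac}C\to A_0$.

We use the following facts from Lefschetz theory \cite[Chapters 1--3]{voisin}. The map $H_1(C,\Z)\to H_1(\Sigma,\Z)=H_1(A_0,\Z)$ is surjective, so $A$ is an abelian variety. The kernel $H_1(A,\Z)$ is generated by vanishing cycles. As $H_{r-1}$ varies, these are conjugate up to sign under monodromy, and the monodromy group contains the transvection in each of them. Moreover the $p$-adic monodromy group is open in the symplectic group \cite[Th\'eor\`eme 5.10]{deligne}.

The lifts of $\bar H_{r-1}$ do not form a thin set. By \cite[\S10.6]{serre}, we may therefore choose $H_{r-1}$ so that the Galois image on $T_pA$ contains the monodromy group. Then $\op{End}_{\bar\Q}A=\Z$. As a subvariety of $\op{Jac}C$, the variety $A$ has semistable ordinary reduction.

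The orthogonal complement of $A[p]$ in $(\op{Jac}C)[p]$ is the image $R$ of $A_0^\vee[p]\simeq A_0[p]$, which maps injectively. On homology, the composite $A_0^\vee\to\op{Jac}C\to A_0$ is the cap product with the class of $C$, and this class is divisible by $p$. So $R\subset A[p]$.

An element of $A[p]$ outside $R$ pairs non-trivially with some vanishing cycle. Any Galois submodule containing it then contains that cycle, and hence all of $A[p]$. So $A[p]/R$ has no proper non-zero submodule. Since $\delta(A[p])=\delta(A_0[p])=0$, the quotient has $\delta=0$ and is minimal. By Lemma \ref{weil}, $A[p]$ is minimal too.

Finally, $\cS(U)^{2N}$ injects into $\cS(A[p])$, because all groups $H^0(G_S,\bW)$ vanish. Proposition \ref{USel} and \eqref{residual} give $\mu(A)\geq2N$. The theorem follows from Corollary \ref{minimal}.
\end{proof}

\section{Examples}\label{s7}
\begin{Example}
Let $J$ be as in Theorem \ref{main}. The submodule $P_1\subset J[2]$ has $\delta(P_1)=-3$, so $\mu(J/P_1)=4$. For $q\neq0$ in $P_2$, the submodule $W$ generated by $q$ has dimension $3$ and $\delta(W)=-1$, so $\mu(J/W)=2$.

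A direct sum of minimal modules is minimal. Thus for every $N$, the variety $J^N$ has good ordinary reduction at $2$ and cotorsion Selmer group, and the least $\mu$-invariant in its isogeny class is exactly $N$.
\end{Example}

\begin{Example}
Three independent extension classes are needed in section \ref{s3}. Let $p=2$, and suppose instead that $b$ takes values in a plane $\Delta_0\subset\Delta$. The forms $q\in P_2$ that vanish on $\Delta_0\times\Delta_0$ make up a plane. Together with the line $\Delta_0^\perp\subset P_1$, they span a Galois submodule $W$ with $\delta(W)=2+2-3=1$. An abelian variety with this $2$-torsion still has positive $\mu$-invariant. In this case, however, the isogeny with kernel $W$ lowers it by one, when it is finite.
\end{Example}

\end{document}
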